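\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\s{{\mathbb S}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\lk{\operatorname{lk}}
\def\ord{\operatorname{ord}}
\def\id{\operatorname{id}}
\def\coker{\operatorname{coker}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\numberwithin{equation}{section}

\title{The topology of real cones and the bi-Lipschitz\\ invariance of the multiplicity mod 2 in $\R^4$}
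\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(X,0)$ and $(X',0)$ be germs of real analytic hypersurfaces in $\R^n$, and suppose that a bi-Lipschitz homeomorphism of $(\R^n,0)$ maps one onto the other. Valette's question, a real counterpart of the metric Zariski problem, asks whether their multiplicities have the same parity. This is known for $n\le3$. We prove it for $n=4$, for arbitrary singularities and without assuming that the homeomorphism is subanalytic.

We also prove it in every dimension when the odd part of the tangent cone of $X$ is smooth away from finitely many lines. Both proofs use the dihedral group generated by the antipodal maps of the two tangent cones.
\end{abstract}

\section*{Introduction}

A basic problem of singularity theory is to decide how much of the geometry of a germ is needed to recover its multiplicity. Zariski \cite{Z} asked whether the embedded topological type is enough for complex hypersurfaces. Counterexamples have recently been announced \cite{O1,O2}, and this gives added interest to the metric version of the question, in which the ambient homeomorphism is required to be bi-Lipschitz. That version has a positive answer in $\C^3$, by Fernandes and Sampaio \cite{FS}, and in $\C^4$, by a recent theorem of Sampaio \cite{S4}.

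Over the real numbers one can only hope to recover the parity of the multiplicity: the curve $x^3=y^4$ has multiplicity $3$ and is a $C^1$ submanifold of the plane. Topology alone does not determine this parity, as the cusp $x^2=y^3$ shows. Valette \cite{V} raised the question of whether the parity of the multiplicity of a real analytic hypersurface is a metric invariant. We study this question for bi-Lipschitz homeomorphisms of the ambient space, which need not be subanalytic.

Let $(X,0),(X',0)\subset(\R^n,0)$ be real analytic germs of dimension $n-1$, with multiplicities $m(X)$ and $m(X')$, and let
\[
\varphi:(\R^n,0)\longrightarrow(\R^n,0)
\]
be a germ of bi-Lipschitz homeomorphism such that $\varphi(X)=X'$. Our main theorem (Theorem~\ref{main}) says that, when $n=4$,
\[
m(X)\equiv m(X')\pmod 2 .
\]
No hypothesis is made on the singularities of the germs or of their tangent cones. We obtain the same congruence for every $n$ when the odd part of the tangent cone of $X$ is smooth away from finitely many lines (Theorem~\ref{main2}). We do not decide the question for arbitrary singularities when $n\ge5$.

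The case of curves is due to Risler \cite{R}. Valette \cite{V} showed that the parity is determined by the odd part of the tangent cone, and proved its invariance under subanalytic bi-Lipschitz homeomorphisms with additional hypotheses on that cone. Sampaio \cite{S2} settled the case of surfaces in $\R^3$. In arbitrary dimension, invariance is known for more regular maps: Fernandes, Jelonek and Sampaio \cite{FJS1} proved the conjecture of Fukui, Kurdyka and Paunescu, where the bi-Lipschitz homeomorphism is subanalytic and arc-analytic. We refer to the introduction of \cite{FJS2} for a recent account of the real problem.

As in \cite{V,S2}, we first pass to tangent cones. This leaves a purely topological statement about two homogeneous polynomials $P$ and $P'$ whose regions of positivity correspond under a homeomorphism of $\R^n$. Suppose that $P$ has odd degree and $P'$ has even degree, and let $A$ be the region of positivity of $P$ in the unit sphere. The antipodal map of $P'$ forces $\chi(A)$ to be even. For $n=4$, cutting with a general hyperplane gives a formula of the form
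\[
\chi(A)\equiv 1+(\text{vertices})+(\text{arcs})+(\text{circles})\pmod 2,
\]
whose correction terms come from the singular graph of the surface $\partial A$.

These corrections can be odd, so the Euler characteristic by itself does not detect the parity of the degree. To control them we let both antipodal maps act on the same cone. Their product exchanges the two sides of $\partial A$, and it turns the sheets of $\partial A$ around each singular arc that it fixes. Following the angle of this rotation through the vertices, and counting fixed points as in Smith theory, we show that the arcs make an even contribution. The other two corrections are even as well, and this is a contradiction. In Theorem~\ref{main2}, for odd $n$, the angle is replaced by the classical parity invariant of maximal isotropic subspaces of a quadratic form.

Section~1 recalls the multiplicity of a real hypersurface and carries out the reduction to cones. Section~2 introduces the two involutions, and Section~3 contains the slicing formula. The four-dimensional theorem is proved in Section~4, and the theorem in arbitrary dimension in Section~5. Section~6 gives consequences for orders of functions and degrees of algebraic hypersurfaces.

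\section{Preliminaries on real analytic hypersurfaces}

We assume that $n\ge2$. Homology has coefficients in $\Z/2$ unless otherwise stated. We write $\chi$ for the Euler characteristic of homology, $\widetilde\chi=\chi-1$, and $\chi_c$ for the Euler characteristic with compact supports, which is additive on semialgebraic sets. We use freely the triangulation and the local conic structure of such sets \cite{BCR}.

\subsection{Multiplicity and signs}

By a \emph{hypersurface} we mean a real analytic germ $(X,0)\subset(\R^n,0)$ of dimension $n-1$. Its \emph{multiplicity} $m(X)$ is that of its complexification. The ideal of each $(n-1)$-dimensional irreducible component of $X$ is a prime of height one in $\R\{x_1,\dots,x_n\}$, so it is principal. We call the product $f$ of generators of these ideals an \emph{equation} of $X$. Then
\[
m(X)=\ord_0 f .
\]
Moreover, there is an analytic subset $Z\subset X$ of dimension at most $n-2$ such that, near each point of $X\setminus Z$, the set $X$ is the zero set of $f$ and $df\ne0$.

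\begin{lemma}\label{signs}
Let $X,X'$ be hypersurfaces with equations $f,f'$, and let $\varphi$ be a germ of homeomorphism of $(\R^n,0)$ with $\varphi(X)=X'$. After replacing $f'$ by $-f'$ if necessary, one has $f\cdot(f'\circ\varphi)\ge0$.
\end{lemma}

\begin{proof}
Work in a small open ball $U$. The closed set $Y=Z\cup\varphi^{-1}(Z')$ has topological dimension at most $n-2$, so $U\setminus Y$ is connected \cite[Chapters III and IV]{HW}. Near a point of $X\setminus Y$ the complement of $X$ has two local components, and each of the functions $f$ and $f'\circ\varphi$ has opposite signs on them. Hence the sign of $f\cdot(f'\circ\varphi)$ extends from $U\setminus X$ to a locally constant function on $U\setminus Y$. It is therefore constant, and the lemma follows by continuity.
\end{proof}

\subsection{Reduction to cones}

A \emph{form} is a non-zero real homogeneous polynomial. Given a form $P$ on $\R^n$, put
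\[
\cA_P=\operatorname{int}\{P\ge0\},\qquad
\cB_P=\operatorname{int}\{P\le0\},\qquad
\cC_P=\R^n\setminus(\cA_P\cup\cB_P).
\]
The open cones $\cA_P$ and $\cB_P$ are disjoint. Their common boundary is $\cC_P$, the set of points near which $P$ takes both signs. When $P$ is the initial form of an equation of $X$, we call $\cC_P$ the \emph{odd part} of the tangent cone of $X$ (cf. \cite{V}).

\begin{definition}
Two forms $P,P'$ on $\R^n$ are \emph{sign equivalent} if there is a homeomorphism $\psi$ of $\R^n$ such that $\psi(0)=0$, $\psi(\cA_P)=\cA_{P'}$ and $\psi(\cB_P)=\cB_{P'}$.
\end{definition}

The next proposition uses the rescaling argument of \cite{S1}.

\begin{proposition}\label{cones}
Let $f,f'$ be non-zero real analytic germs and let $\varphi$ be a germ of bi-Lipschitz homeomorphism of $(\R^n,0)$ such that $f\cdot(f'\circ\varphi)\ge0$. Then the initial forms $P$ and $P'$ of $f$ and $f'$ are sign equivalent.
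\end{proposition}

\begin{proof}
The maps $\varphi_t(x)=\varphi(tx)/t$ and their inverses fix $0$ and are uniformly Lipschitz, on domains which exhaust $\R^n$ as $t\to0^+$. By the Arzel\`a--Ascoli theorem, along some sequence $t\to0^+$ they converge locally uniformly to mutually inverse homeomorphisms $\psi$ and $\psi^{-1}$ of $\R^n$.

If $P(x)>0$, then $f(tx)>0$ for small $t$, and so $f'(t\varphi_t(x))\ge0$. Dividing by $t^{\deg P'}$ and passing to the limit gives $P'(\psi(x))\ge0$. Since $\{P>0\}$ is dense in $\cA_P$, the open set $\psi(\cA_P)$ lies in $\{P'\ge0\}$, and hence in $\cA_{P'}$. The same argument applies to $\cB_P$ and to $\psi^{-1}$.
\end{proof}

\section{Preparation Lemmas}

Fix a form $P$ and drop it from the notation. Let $A$, $B$ and $K$ be the intersections of $\cA$, $\cB$ and $\cC$ with the unit sphere $\s^{n-1}$. Thus $\overline A=A\cup K=\s^{n-1}\setminus B$.

For $x\in K$, let $A_x$ and $B_x$ be the intersections of $A$ and $B$ with a small $(n-2)$-sphere in $\s^{n-1}$ centered at $x$. If $p$ is any point of the open ray through $x$, then
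\begin{equation}\label{local}
H_*(A_x)=\varprojlim_{U\ni p}H_*(\cA\cap U),
\end{equation}
where $U$ runs over the neighborhoods of $p$ in $\R^n$, and likewise for $B_x$. These groups are therefore preserved by every homeomorphism that preserves $\cA$, $\cB$ and the origin, even if it does not preserve rays or spheres. We set
\[
s(x)=\tfrac12\bigl(\chi(A_x)-\chi(B_x)\bigr).
\]

Both of our theorems are proved by contradiction, starting from the following situation.

\begin{convention}\label{conv}
An \emph{odd--even pair} consists of a form $P$ of odd degree, a form $P'$ of even degree, and a sign equivalence $\psi$ from $P$ to $P'$. The sets $\cA,\cB,\cC,A,B,K$ then refer to $P$. We put
\[
\a=-\id,\qquad \b=\psi^{-1}\circ(-\id)\circ\psi,\qquad \g=\a\b,
\]
and we let $G$ be the group of homeomorphisms of $\R^n$ generated by $\a$ and $\b$.
\end{convention}

The involutions $\a$ and $\b$ fix only the origin, and $\a\g\a=\g^{-1}$. The map $\b$ preserves $\cA$ and $\cB$, while $\a$ and $\g$ exchange them. Since $\R$ and $\R^2$ have no free involution, neither $\a$ nor $\b$ leaves invariant a subset of $\R^n\setminus\{0\}$ homeomorphic to $\R$ or to $\R^2$.

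\begin{lemma}\label{even}
For an odd--even pair, $\chi(A)$ is even.
\end{lemma}

\begin{proof}
The set $A$ is homotopy equivalent to $\cA\setminus\{0\}$, and hence to $\cA_{P'}\cap\s^{n-1}$. The antipodal map acts freely on this last semialgebraic set.
\end{proof}

\begin{lemma}\label{halves}
Suppose that $G$ acts on a finite set $F$, and that $\a$ and $\b$ have no fixed element. Then $F=F_+\sqcup F_-$, where $F_+$ and $F_-$ are invariant under $\g$ and are exchanged by $\a$ and by $\b$.
\end{lemma}

\begin{proof}
The involution $\a$ permutes the orbits of $\g$. If it preserved one of them, some $\g^j\a$ would have a fixed element. This is impossible, because $\g^j\a$ is conjugate in $G$ to $\a$ or to $\b$. So the orbits come in pairs exchanged by $\a$, and we form $F_+$ by choosing one orbit from each pair.
\end{proof}

We call a finite set $V\subset K$ \emph{invariant} if the union of the open rays through its points is invariant under $G$. In that case $G$ permutes these rays, so it acts on $V$, and $\a$ and $\b$ have no fixed element.

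\begin{lemma}\label{vertices}
Let $V\subset K$ be an invariant finite set, and write $V=V_+\sqcup V_-$ as in Lemma~\ref{halves}. Then $\sum_{v\in V_+}s(v)=0$.
\end{lemma}

\begin{proof}
The map $\g$ permutes $V_+$ and exchanges $\cA$ and $\cB$. By \eqref{local} we have $s(\g v)=-s(v)$, so the sum equals its opposite.
\end{proof}

\section{A slicing formula}

We use integration of constructible functions with respect to $\chi_c$; see \cite[9.7]{KS}. Let $O$ be an open semialgebraic subset of $\s^N$, and let $U_x$ be a small ball centered at $x\in\s^N$. Then
\begin{equation}\label{leray}
\chi(O)=\int_{\s^N}\chi(O\cap U_x)\,d\chi_c(x),\qquad \chi_c(O)=(-1)^N\chi(O).
\end{equation}
The first identity computes the Euler characteristic of the derived direct image of the constant sheaf on $O$. The second is Poincar\'e duality.

Let $\ell$ be a general linear form, so that the equator $\s^{n-2}=\s^{n-1}\cap\{\ell=0\}$ is transverse to a Whitney stratification of $\s^{n-1}$ adapted to $A$, $B$ and $K$. Denote by $A_0$, $B_0$, $K_0$ the intersections of these sets with the equator.

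\begin{proposition}\label{slice}
If $n$ is even and $P$ has odd degree, then
\[
\chi(A)\equiv\chi(A_0)+\int_{K\cap\{\ell>0\}}s\,d\chi_c\pmod 2,
\]
and the integral is an integer.
\end{proposition}

\begin{proof}
Put $A^\pm=A\cap\{\pm\ell>0\}$ and $B^\pm=B\cap\{\pm\ell>0\}$. By Thom's first isotopy lemma, near the equator the triple $(\s^{n-1},A,B)$ is the product of $(\s^{n-2},A_0,B_0)$ with an interval.

Apply \eqref{leray} to $A^+$. The points of $A^+$ contribute $\chi_c(A^+)=-\chi(A^+)$ to the integral. By the product structure and \eqref{leray} for $A_0$, the equator contributes $\chi(A_0)$. Hence
\[
2\chi(A^+)=\chi(A_0)+\int_{K\cap\{\ell>0\}}\chi(A_x)\,d\chi_c(x).
\]
The same formula holds for $B$. The antipodal map sends $A_0$ to $B_0$, so subtraction gives
\[
\chi(A^+)-\chi(B^+)=\int_{K\cap\{\ell>0\}}s\,d\chi_c .
\]
The antipodal map also sends $A^-$ to $B^+$. By Mayer--Vietoris, $\chi(A)=\chi(A^+)+\chi(B^+)-\chi(A_0)$, and the result follows.
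\end{proof}

\section{Cones in four variables}

In this section $n=4$. Note that $-\id$ preserves the orientation of $\R^4$. For an odd--even pair the same is then true of every element of $G$.

\subsection{The singular graph}

\begin{definition}
A point $p\in\cC\setminus\{0\}$ has \emph{type} $k\ge1$ if the germ $(\R^4,\cC,p)$ is homeomorphic to the germ at the origin of
\[
\bigl(\C\times\R^2,\ \{\operatorname{Re}z^k=0\}\times\R^2\bigr).
\]
The points of $K$ which have no type are called \emph{vertices}, and their set is denoted by $V$. The set of points of $K$ of type at least $2$ is denoted by $\Sigma$.
\end{definition}

Take a triangulation of $(\s^3,K)$. Since $K$ is the common boundary of $A$ and $B$, it is a union of closed triangles, each having $A$ on one side and $B$ on the other. So every point in an open $1$-simplex or $2$-simplex of $K$ has a type, which is constant on that simplex. In particular $V$ is finite. At a point $x$ of type $k$ we have $\chi(A_x)=\chi(B_x)=k$, so $s$ vanishes outside $V$.

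The set $\Sigma$ is a union of open simplices and $\Sigma\times\R$ is a surface. Hence $\Sigma$ is a $1$-manifold, closed in $K\setminus V$. Its finitely many components are \emph{circles} and open \emph{arcs} with both ends in $V$. The type is constant on each component, and we call the component \emph{even} if its type is even.

These notions depend only on the topology of $(\R^4,\cC,0)$. So, for an odd--even pair, $V$ is invariant and $G$ permutes the cones over the arcs and the cones over the circles, preserving types and incidences. We say simply that $G$ permutes the arcs and the circles. The cone over an arc, with the origin removed, is homeomorphic to $\R^2$, so $\a$ and $\b$ fix no arc.

For $v\in V$, let $L_v$ be the intersection of $K$ with a small $2$-sphere centered at $v$. This is a graph, possibly disconnected. Its singular points, which we call \emph{nodes}, correspond to the ends of arcs at $v$. An arc of type $k$ gives a node of valency $2k$. Therefore
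\begin{equation}\label{link}
\chi(A_v)+\chi(B_v)=2-\chi(L_v)=2+\sum_{\text{nodes of }L_v}(k-1).
\end{equation}

\begin{proposition}\label{formula}
Let $P$ have odd degree, and let $F\subset V$ contain exactly one point of each antipodal pair. Let $N(F)$ be the number of even arcs with exactly one end in $F$, and let $c$ be the number of even circles. Then
\[
\chi(A)\equiv1+\sum_{v\in F}s(v)+\frac{N(F)}2+c\pmod 2 .
\]
\end{proposition}

\begin{proof}
Choose $\ell$ as in Section~3, non-zero on $V$, and suppose first that $F=V\cap\{\ell>0\}$. The graph $K_0$ has a node of valency $2k$ wherever the equator crosses a component of $\Sigma$ of type $k$. As in \eqref{link},
\[
2\chi(A_0)=\chi(A_0)+\chi(B_0)=2+\sum_{\text{nodes of }K_0}(k-1).
\]
So $\chi(A_0)-1$ has the parity of the number of antipodal pairs of crossings on even components.

The even arcs come in pairs $\{e,-e\}$. Such a pair contributes the number of crossings on $e$, which is odd exactly when $e$ has one end in $F$ and the other outside $F$. A pair of distinct circles $\{e,-e\}$ contributes an even number. A circle with $e=-e$ contributes the number of crossings on a half of $e$, running from a point to its antipode, and this number is odd. The number of even circles with $e=-e$ has the parity of $c$. Thus $\chi(A_0)\equiv1+N(F)/2+c$, and the formula follows from Proposition~\ref{slice}.

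It remains to see that the right-hand side keeps its parity when a point $v\in F$ is replaced by $-v$. The sum of the $s(v)$ changes by $-2s(v)$. By \eqref{link}, this integer has the parity of the number of ends of even arcs at $v$. On the other hand, $N(F)/2$ counts pairs $\{e,-e\}$. If $e$ joins $v$ to a vertex other than $\pm v$, then the pair has one end at $v$, and it enters or leaves the count. If $e$ joins $v$ to $\pm v$, then the pair has two ends at $v$, and its contribution does not change. The other pairs are unaffected. So the two changes have the same parity.
\end{proof}

\begin{example}\label{examples}
For $P=x_1x_2x_3$, the set $A$ consists of four open balls. There are two vertices, both with $s=0$, joined by six arcs of type $2$. The formula reads $4\equiv1+0+3+0$.

For the ruled cubic $P=x_3(x_1^2-x_2^2)+2x_4x_1x_2$, there are no vertices and $\Sigma$ is the circle $x_1=x_2=0$, of type $2$. The set $A$ has the homotopy type of a circle, and the formula reads $0\equiv1+0+0+1$.

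In both cases the degree is odd and $\chi(A)$ is even, so Lemma~\ref{even} alone gives no obstruction.
\end{example}

\subsection{The circles}

Let $e$ be a component of $\Sigma$ of type $k$, and let $\cE=\R_{>0}\cdot e$. Along the surface $\cE$, the local components of $\cC\setminus\cE$ form a covering of degree $2k$. We call them \emph{sheets}. The local components of $\R^4\setminus\cC$, or \emph{sectors}, form another covering of degree $2k$. Sheets and sectors alternate around $\cE$, and the sectors lie alternately in $\cA$ and in $\cB$.

An orientation of $\cE$, together with that of $\R^4$, selects a generator of the local first integral homology group of $\R^4\setminus\cE$. Hence it determines a cyclic order on the sheets. We write $\rho$ for the map sending each sheet to the next one. This construction is natural for orientation-preserving homeomorphisms of $\R^4$ that preserve $\cC$. Reversing the orientation of $\cE$ replaces $\rho$ by $\rho^{-1}$.

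Now let $e$ be an even circle. The monodromy of the sheets around the annulus $\cE$ preserves the cyclic order and the signs of the sectors. So it equals $\rho^{2j}$ for a unique $j\in\Z/k$. Since $k$ is even, we may define
\[
\tau(e)=j \bmod 2 .
\]
Changing an orientation or the generator of $\pi_1(\cE)$ can only replace $j$ by $-j$. Hence $\tau(e)$ is preserved by sign equivalences, and by $G$ in the case of an odd--even pair.

\begin{lemma}\label{twist}
Let $P$ be a form of any degree, and let $e$ be an even circle with $e=-e$. Then $\tau(e)\equiv\deg P\pmod2$.
\end{lemma}

\begin{proof}
Transport the sheets along half of $e$, from $x$ to $-x$, and return to $x$ by the antipodal map. This map acts freely on $e$, so it preserves the orientation of $\cE$, and it also preserves that of $\R^4$. The resulting permutation of the sheets at $x$ is therefore some $\rho^j$, and its square is the monodromy. It multiplies the signs of the sectors by $(-1)^{\deg P}$, so $j\equiv\deg P$.
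\end{proof}

\begin{lemma}\label{circles}
For an odd--even pair, the number $c$ of even circles is even.
\end{lemma}

\begin{proof}
We compute $\sum_e\tau(e)\in\Z/2$, over all even circles, in two ways. The circles exchanged in pairs by $\a$ cancel, and those fixed by $\a$ have $\tau=1$ by Lemma~\ref{twist}. So the sum is $c$. The circles exchanged in pairs by $\b$ also cancel, and those fixed by $\b$ have $\tau=0$, by Lemma~\ref{twist} applied to $P'$. So the sum is $0$.
\end{proof}

\subsection{The arcs}

We need a lemma on planar graphs. Let $L$ be a connected finite graph in an oriented $2$-sphere, with at least one node and with all nodes of even valency. On the set of half-edges of $L$, let $\rho$ send each half-edge to the next one around its node, and let $\iota$ exchange the two halves of each edge. Let $\sigma$ be a permutation of the half-edges which commutes with $\rho$ and $\iota$. If $\sigma$ fixes a node of valency $2k$, it acts there as some $\rho^j$. We call $\pi j/k\in\R/2\pi\Z$ its \emph{angle} at that node.

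\begin{lemma}\label{rotation}
Suppose that $\sigma$ fixes a node of valency $2k$ and acts there as $\rho^j$, with $k$ even and $j$ odd. Put $\theta=\pi j/k$. Then $\theta\ne-\theta$, and $\sigma$ fixes exactly one other node. The valency of this node is divisible by $4$, and the angle there is $-\theta$.
\end{lemma}

\begin{proof}
The order of $\theta$ in $\R/2\pi\Z$ is divisible by $4$, so $\theta\ne-\theta$. As $L$ is connected, its faces are discs. Hence $\sigma$ extends to a periodic orientation-preserving homeomorphism of the sphere, linear on the triangles of the barycentric subdivision. By the theorem of Brouwer and Ker\'ekj\'art\'o (see \cite{CK}), such a homeomorphism is conjugate to a rotation. So it has exactly one other fixed point, at which it turns through $-\theta$.

This point is a node, the midpoint of an edge, or the center of a face. At the midpoint of an edge the angle would be $0$ or $\pi$, which is excluded. Since all valencies are even, the faces of $L$ have a chessboard coloring. As $j$ is odd, $\sigma$ exchanges the two colors, so it fixes no face. Thus the point is a node, and its valency is a multiple of the order of $\theta$.
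\end{proof}

Let us explain why $G$ acts on the graphs $L_v$, although it need not preserve the spheres that contain them. An arc $e$ has two orientations, which correspond to the choice of an initial end. Each determines an orientation of $\cE$, namely the one that induces the direction from $0$ to $\infty$ on the boundary ray at that end. This rule is natural for homeomorphisms of $(\R^4,\cC,0)$. Since $\cE$ is contractible, its covering by sheets is trivial.

Call a \emph{dart} a pair consisting of an oriented arc and a sheet along it. The oriented arcs starting at $v$ are the nodes of $L_v$, and their darts are the half-edges at these nodes. The map $\rho$ on darts is the cyclic order at the nodes for one orientation of the small sphere around $v$. The edges of $L_v$ correspond to local components, along the ray through $v$, of the set of points of type $1$. Two darts at $v$ are exchanged by $\iota$ when their sheets lie in the same such component. All these data are topological. Thus $G$ acts on the finite set of darts, commuting with $\rho$ and $\iota$.

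\begin{lemma}\label{arcs}
For an odd--even pair, write $V=V_+\sqcup V_-$ as in Lemma~\ref{halves}. Then $N(V_+)$ is divisible by $4$.
\end{lemma}

\begin{proof}
Let $T$ be the set of even arcs joining $V_+$ to $V_-$, so that $N(V_+)=\#T$. The group $G$ acts on $T$, and Lemma~\ref{halves} gives $T=T_+\sqcup T_-$. Let $\sigma$ be an odd power of $\g$ whose order as a permutation of $T$ is a power of $2$. Then $\sigma$ exchanges $\cA$ and $\cB$, and $\a\sigma\a=\sigma^{-1}$. Denote sets of fixed elements by a superscript. We have $\#T_+\equiv\#T_+^\sigma\pmod2$, and $\a$ maps $T_+^\sigma$ onto $T_-^\sigma$. Therefore
\begin{equation}\label{smith}
\#T\equiv\#T^\sigma\pmod4 .
\end{equation}

Let $E$ be the set of all even arcs which $\sigma$ fixes together with their orientations. It is invariant under $\a$. Since $\sigma$ preserves $V_+$, we have $E\cap T=T^\sigma$. If $e\in E$ is oriented and has type $k$, then $\sigma$ acts on its sheets as some $\rho^j$. The integer $j$ is odd, because $\sigma$ changes the signs of the sectors. Put $\theta(e)=\pi j/k$. If $\bar e$ is the same arc with the opposite orientation, then
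\begin{equation}\label{angles}
\theta(\bar e)=-\theta(e),\qquad \theta(\a e)=-\theta(e),\qquad \theta(e)\ne-\theta(e).
\end{equation}
The second identity holds because $\a$ commutes with $\rho$ and conjugates $\sigma$ to its inverse.

Each end of an arc of $E$ is a node fixed by $\sigma$ in some $L_v$. Apply Lemma~\ref{rotation} to the connected component of $L_v$ containing it. This component has exactly one other fixed node, which is again an end of an arc of $E$, and the two angles are opposite. The ends of the arcs of $E$ are thus matched in pairs. Gluing the closed arcs along matched ends gives a compact $1$-manifold $\Gamma$ without boundary, with a natural map to $K$. The matching is invariant under $\a$, so $\a$ acts on $\Gamma$, and it acts freely because it does so on $K$.

Orient a component of $\Gamma$, and let $e,e'$ be consecutive arcs on it. The angles at the matched ends are $\theta(\bar e)$ and $\theta(e')$, so $\theta(e')=-\theta(\bar e)=\theta(e)$. Hence $\theta$ is constant along the component. If $\a$ mapped this component to itself, it would preserve its orientation, being a free involution of a circle. We would get $\theta(\a e)=\theta(e)$, contrary to \eqref{angles}.

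So the components of $\Gamma$ come in pairs exchanged by $\a$. Each is a closed path, and therefore passes between $V_+$ and $V_-$ an even number of times. Thus $\#T^\sigma$ is divisible by $4$, and the lemma follows from \eqref{smith}.
\end{proof}

\subsection{The theorem}

\begin{theorem}\label{forms4}
Sign equivalent forms on $\R^4$ have degrees of the same parity.
\end{theorem}

\begin{proof}
Otherwise there is an odd--even pair. Apply Proposition~\ref{formula} with $F=V_+$. The sum over the vertices vanishes by Lemma~\ref{vertices}, $N(V_+)/2$ is even by Lemma~\ref{arcs}, and $c$ is even by Lemma~\ref{circles}. So $\chi(A)$ is odd, which contradicts Lemma~\ref{even}.
\end{proof}

\begin{theorem}\label{main}
Let $(X,0)$ and $(X',0)$ be real analytic hypersurfaces in $\R^4$. If there is a germ of bi-Lipschitz homeomorphism $\varphi$ of $(\R^4,0)$ with $\varphi(X)=X'$, then $m(X)\equiv m(X')\pmod2$.
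\end{theorem}

\begin{proof}
By Lemma~\ref{signs} and Proposition~\ref{cones}, $X$ and $X'$ have equations whose initial forms are sign equivalent. The degrees of these forms are $m(X)$ and $m(X')$, so Theorem~\ref{forms4} applies.
\end{proof}

\section{Cones with finitely many singular lines}

We return to arbitrary $n$.

\begin{definition}
A point $x\in K$ is \emph{exceptional} if $A_x$ or $B_x$ has non-zero reduced homology. In this section $V$ denotes the set of exceptional points.
\end{definition}

A point near which $K$ is a smooth hypersurface is not exceptional. We assume from now on that $V$ is finite. For an odd--even pair it is then invariant, by \eqref{local}.

Near each point of $K\setminus V$ the set $A$ is locally acyclic. By the Leray spectral sequence, the inclusion $A\subset\overline A\setminus V$ induces an isomorphism in homology. The same holds for $A_v\subset\overline{A_v}$, by the conic structure at $v\in V$, and for $A_0\subset\overline{A_0}$ when $\ell$ is general and non-zero on $V$. Hence, by Alexander duality in the small sphere around $v$, the linking number is a perfect pairing
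\begin{equation}\label{linking}
\lk:\widetilde H_j(A_v)\times\widetilde H_{n-3-j}(B_v)\longrightarrow\Z/2 .
\end{equation}
In particular $\widetilde\chi(B_v)=(-1)^{n-1}\widetilde\chi(A_v)$. We extend $\lk$ by zero to other pairs of degrees.

For odd $n$ we need two standard facts, whose short proofs we include.

\begin{lemma}\label{coincidence}
Let $Z$ be a piecewise linear mod $2$ cycle of dimension $m\ge1$ in $\s^{2m}$, whose support meets its antipodal image in a finite set. Choose one point from each antipodal pair in this set. Then the sum of the local intersection numbers of $Z$ and $\a Z$ at the chosen points is zero mod $2$.
\end{lemma}

\begin{proof}
Let $Y$ be the symmetric square of $\s^{2m}$ and let $\Delta\subset Y$ be the diagonal. The pairs $\{x,-x\}$ form a compact submanifold of codimension $2m$ in the manifold $Y\setminus\Delta$. Its Thom class defines $u\in H^{2m}(Y,\Delta)$. The cycle $Z\times Z$ descends to a $2m$-cycle in the symmetric square of the support of $Z$, relative to the diagonal. The sum in the statement is the value of $u$ on this relative cycle. The inclusion of the support of $Z$ in $\s^{2m}$ is null-homotopic. So the induced map of symmetric squares, relative to the diagonals, is null-homotopic, and the value is zero.
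\end{proof}

\begin{lemma}\label{dickson}
Let $b:H_+\times H_-\to\Z/2$ be a perfect pairing of vector spaces of dimension $r$. Let $L\subset H_+\oplus H_-$ be a subspace of dimension $r$ on which $q(x)=b(x_+,x_-)$ vanishes. Then
\[
\dim(L\cap H_+)+\dim(L\cap H_-)\equiv r\pmod2 .
\]
\end{lemma}

\begin{proof}
For $x,y\in L$ we have $b(x_+,y_-)=b(y_+,x_-)$. Let $W\subset H_+$ be the projection of $L$, of dimension $r-\dim(L\cap H_-)$. Its annihilator contains $L\cap H_-$, and equals it for reasons of dimension. So $(x_+,y_+)\mapsto b(x_+,y_-)$, for $x,y\in L$, is a well-defined alternating form on $W$, with radical $L\cap H_+$. The rank of an alternating form is even.
\end{proof}

\begin{theorem}\label{formsn}
Let $P$ and $P'$ be sign equivalent forms on $\R^n$, and suppose that $P$ has finitely many exceptional points. Then $\deg P\equiv\deg P'\pmod2$.
\end{theorem}

\begin{proof}
By \eqref{local}, the form $P'$ also has finitely many exceptional points. So it is enough to exclude an odd--even pair with $V$ finite. Write $V=V_+\sqcup V_-$ as in Lemma~\ref{halves}.

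\emph{The case of even $n$.} We have $\chi(\overline{A_0})+\chi_c(B_0)=\chi(\s^{n-2})=2$. Both terms equal $\chi(A_0)$, so $\chi(A_0)=1$. The function $s$ is supported on $V$, where it takes the integer values $s(v)=\widetilde\chi(A_v)$, and $s(-v)=-s(v)$. So its sum over $V\cap\{\ell>0\}$ has the parity of its sum over $V_+$, which is zero by Lemma~\ref{vertices}. By Proposition~\ref{slice}, $\chi(A)$ is odd. This contradicts Lemma~\ref{even}.

\emph{The case $n=2m+1$.} Put
\[
H_\pm=\bigoplus_{v\in V_\pm}\widetilde H_*(A_v),\qquad H=H_+\oplus H_-,\qquad
L=\ker\bigl(H\to\widetilde H_*(A)\bigr).
\]
Since $\a$ maps $A_{-v}$ onto $B_v$, it follows from \eqref{linking} that
\[
b(x_+,x_-)=\sum_{v\in V_+}\lk(x_v,\a x_{-v})
\]
is a perfect pairing between $H_+$ and $H_-$. Let $r$ be their common dimension, and put $q(x)=b(x_+,x_-)$. We prove three assertions.

(1) \emph{The number $r$ is odd.} By excision, $H_{*+1}(\overline A,A)=H_{*+1}(\overline A,\overline A\setminus V)=H$. Hence $\chi(\overline A)=\chi(A)-\sum_{v\in V}\widetilde\chi(A_v)$. We also have $\chi(\overline A)+\chi(B)=2$, $\chi(B)=\chi(A)$ and $\widetilde\chi(A_{-v})=\widetilde\chi(B_v)=\widetilde\chi(A_v)$. Therefore
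\[
\chi(A)=1+\sum_{v\in V_+}\widetilde\chi(A_v)\equiv1+r\pmod2,
\]
and the assertion follows from Lemma~\ref{even}.

(2) \emph{The space $L$ has dimension $r$.} Let $i_A:\widetilde H_*(A)\to\widetilde H_*(\overline A)$ be induced by the inclusion, and define $i_B$ in the same way. The exact sequence of the pair $(\overline A,A)$ gives $L\cong\coker i_A$ and $H/L\cong\ker i_A$. By Alexander duality in $\s^{2m}$, the map $i_A$ is the transpose of $i_B$, and $\a$ identifies $i_B$ with $i_A$. So the kernel and the cokernel of $i_A$ have the same dimension, and $\dim L=\frac12\dim H=r$.

(3) \emph{The form $q$ vanishes on $L$.} Use a triangulation adapted to $K$ and $V$ and invariant under $\a$. Let $x\in L$ have degree $j$, where $0\le j\le2m-2$. Represent its components by cycles in the sets $A_v$. Their sum bounds a compact chain in $A$. Adding the cones over these cycles with apex at the points $v$ gives a $(j+1)$-cycle $Z_x$ supported in $A\cup V$.

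Let $y\in L$ have degree $2m-2-j$. Since $\a(A)=B$, the cycles $Z_x$ and $\a Z_y$ meet only in $V$, and their local intersection number at $v$ is $\lk(x_v,\a y_{-v})$. Their total intersection number in $\s^{2m}$ is zero. Thus
\[
q(x+y)-q(x)-q(y)=\sum_{v\in V}\lk(x_v,\a y_{-v})=0 .
\]
For the other pairs of degrees this sum is trivially zero, so $q$ is additive on the graded space $L$. If $x\in L$ has degree $j\ne m-1$, then $q(x)=0$ for reasons of degree. If $j=m-1$, then $q(x)=0$ by Lemma~\ref{coincidence} applied to $Z_x$. This proves (3).

By Lemma~\ref{dickson}, the three assertions show that $\dim(L\cap H_+)+\dim(L\cap H_-)$ is odd. However, $\b$ preserves $\cA$ and exchanges $V_+$ and $V_-$. By \eqref{local}, it induces an automorphism of $H$ which preserves $L$ and exchanges $H_+$ and $H_-$. So the two dimensions are equal, and we have a contradiction.
\end{proof}

Combining this with Lemma~\ref{signs} and Proposition~\ref{cones} gives:

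\begin{theorem}\label{main2}
Let $(X,0)$ and $(X',0)$ be real analytic hypersurfaces in $\R^n$, and let $\varphi$ be a germ of bi-Lipschitz homeomorphism of $(\R^n,0)$ with $\varphi(X)=X'$. If the odd part of the tangent cone of $X$ is smooth away from finitely many lines, then $m(X)\equiv m(X')\pmod2$.
\end{theorem}

\begin{remark}
The hypothesis holds whenever the initial form of an equation of $X$ has finitely many real singular points in projective space. Nothing is required of its complex singular points. For $n\le3$ the hypothesis always holds, so Theorem~\ref{main2} contains the cases of plane curves \cite{R} and of surfaces in $\R^3$ \cite{S2}.
\end{remark}

\section{Applications}

We state three consequences of Theorem~\ref{forms4}. Each holds in every dimension if one of the forms involved has finitely many exceptional points, by Theorem~\ref{formsn}.

\subsection{The order of a function}

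Proposition~\ref{cones} does not require the functions to be reduced, nor their absolute values to be comparable. So the parity of the order depends only on the Lipschitz geometry of the sign:

\begin{corollary}
Let $f,f'$ be non-zero real analytic germs on $(\R^4,0)$. If $f\cdot(f'\circ\varphi)\ge0$ for some germ of bi-Lipschitz homeomorphism $\varphi$ of $(\R^4,0)$, then $\ord_0f\equiv\ord_0f'\pmod2$.
\end{corollary}

\subsection{The degree of an algebraic hypersurface}

A real algebraic set $X\subset\R^n$ of dimension $n-1$ has a polynomial equation $f$, defined as in Section~1, and we put $\deg X=\deg f$. The proof of Lemma~\ref{signs} applies to homeomorphisms of $\R^n$ between such sets, with $U=\R^n$.

\begin{corollary}
Let $X,X'\subset\R^4$ be real algebraic sets of dimension $3$. If a bi-Lipschitz homeomorphism $\varphi$ of $\R^4$ maps $X$ onto $X'$, then $\deg X\equiv\deg X'\pmod2$.
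\end{corollary}

\begin{proof}
We may assume that $f\cdot(f'\circ\varphi)\ge0$. Repeat the proof of Proposition~\ref{cones} with $t\to+\infty$, noting that $\varphi_t(0)\to0$. It shows that the homogeneous parts of highest degree of $f$ and $f'$ are sign equivalent.
\end{proof}

The equation of a cone is already a form, so for cones no metric hypothesis is needed:

\begin{corollary}
Let $X,X'\subset\R^4$ be real algebraic cones of dimension $3$ with vertex $0$. If a homeomorphism of $\R^4$ fixing $0$ maps $X$ onto $X'$, then $\deg X\equiv\deg X'\pmod2$.
\end{corollary}

\subsection{A remark on higher dimensions}

In Sections~4 and~5 the singular part of $K$ is governed by finite sets on which $G$ acts, and Lemma~\ref{halves} divides these sets into halves compatible with both involutions. For $n=5$ the singular set of $K$ may contain surfaces, on which $\g$ may act by a mapping class of infinite order, and our argument does not apply. Does Theorem~\ref{forms4} remain true in five variables?

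\end{document}
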